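\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Ass}{Assumption}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\lr}[2]{\langle #1,#2\rangle}
\newcommand{\pom}{\phi_{\om}}
\newcommand{\ppom}{\pd_{\om}\phi_{\om}}
\newcommand{\pl}{\phi_{\om+\la}}
\newcommand{\ppl}{\pd_{\om}\phi_{\om+\la}}

\title{A short proof of the stability criterion\\ for degenerate bound states of Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Maeda's criterion for the stability and instability of degenerate bound states from one energy inequality and one differential identity, and we remove or weaken its technical conditions.
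The instability part needs a quadratic remainder estimate, which the original proof uses without stating it.
An example shows that this part is false for a general $C^2$ energy.
The estimate holds for the Klein--Gordon and Schr\"odinger applications, including the powers $1<p<2$.
\end{abstract}

\section{Introduction}

This paper concerns the bound states $T(\om t)\pom$ of an abstract Hamiltonian system
\begin{equation}\label{eq:ham}
\frac{du}{dt}=JE'(u)
\end{equation}
with a unitary symmetry group $T(s)$ and associated charge $Q$.
Put $S_\om=E-\om Q$ and $d(\om)=S_\om(\pom)$, and suppose that $S_\om''(\pom)$ has exactly one negative direction.
Grillakis, Shatah and Strauss \cite{GSS} proved stability for $d''(\om)>0$ and instability for $d''(\om)<0$.

Instability for $d''(\om)=0$ was obtained by Comech and Pelinovsky \cite{CP} from an analysis of the linearized flow.
Ohta \cite{Ohta} found a shorter proof, based on third order expansions, for the case $d'''(\om)\ne0$, $T'(0)=J$ and $E\in C^3$.
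Maeda \cite{Maeda} treated degeneracy of any order. With
\[
\eta_1(\la)=d(\om+\la)-d(\om)-\la d'(\om),\qquad \eta_2(\la)=d'(\om+\la)-d'(\om),
\]
his main result (Theorems 2 and 3 of \cite{Maeda}) reads as follows. Let $E\in C^2$ and
\begin{equation}\label{eq:comp}
0<\liminf_{\la\to0}\frac{\eta_1(\la)}{\la\eta_2(\la)}\le\limsup_{\la\to0}\frac{\eta_1(\la)}{\la\eta_2(\la)}<\infty .
\end{equation}
\begin{enumerate}
\item[(S)] If $d$ is strictly convex near $\om$, the bound state is stable.
\item[(I)] If $\eta_1<0$ on $(0,\ep)$ or on $(-\ep,0)$, and $\lr{\pl}{J^{-1}\pd_\om^2\pl}=0$, the bound state is unstable.
\end{enumerate}

We prove (S) in full, and without \eqref{eq:comp}.
Statement (I) cannot be proved as it stands, because \emph{it is false}: Theorem \ref{thm:ex} gives a counterexample in $\R^6$.
The proof of Lemma 10 of \cite{Maeda} treats a Taylor remainder of $E'$ as $O(\|w\|^2)$, whereas $E\in C^2$ gives only $o(\|w\|)$.
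We therefore assume this estimate, in the single direction $\ppom$ (Assumption \ref{ass:rem}).
It holds for every $C^3$ energy and for the applications in \cite{Maeda}.
With this one correction we prove (I), using neither the condition on $\pd_\om^2\pom$ nor the uniform lower bound in \eqref{eq:comp}.
The proof also covers the case where $d$ is linear on one side of $\om$, which is treated in \cite{CP} and excluded in \cite{Maeda}.\footnote{All references to \cite{Maeda} are to the arXiv text of July 2011. We have not seen the journal version. According to \cite{Wu}, its theorem applies to the Klein--Gordon equation only for $p\ge2$, so it may already contain a stronger regularity hypothesis.}

The proofs in \cite{Ohta,Maeda} work on the level set $\{Q=Q(\pom)\}$.
They construct a curve in that set and expand the energy and the derivative of a Lyapunov functional near it; in \cite{Maeda} this takes ten lemmas.
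We drop the constraint and expand only at the exact bound states, writing $u=T(\theta)(\pl+w)$.
The expansion of the energy then has no linear term, and stability follows at once.
For instability we follow the charge deficit $D=Q(\pl)-Q(u)$.
For suitable data $D$ is bounded below by a positive constant, the energy gives $\|w\|^2\le C\la D$, and
\[
\frac{d}{dt}\lr{J^{-1}w}{\ppl}=-D+O(\la^{1/2}D).
\]
The order of degeneracy plays no role.
The parameters $\theta$ and $\la$ are just functions of time, so no functional has to be constructed or differentiated on a tubular neighborhood.

The individual tools are known.
Comparison with the bound state of a nearby frequency goes back to Shatah \cite{Shatah}, and modulation equations to Weinstein \cite{Weinstein}; see also \cite{CP}.
Our Lyapunov function is that of \cite{GSS,Maeda}, applied to $w$ instead of $u$, and a similar pairing is used by Miao, Tang and Xu \cite{MTX}.
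For particular equations, Martel and Merle \cite{MM} and Wu \cite{Wu} combine modulation and virial identities with data off the level set of $Q$.

Section \ref{sec:nr} contains the assumptions and results.
Section \ref{sec:p} gives two lemmas, and Section \ref{sec:pt} completes the proof of the criterion.
Section \ref{sec:e}, which that proof does not use, verifies Assumption \ref{ass:rem} in the applications and constructs the counterexample.

\section{Notation and main results}\label{sec:nr}

We work in the framework of \cite{Maeda}.
The real Hilbert spaces $X$ and $Y$ are continuously and densely embedded in a real Hilbert space $H\simeq H^*$, which is in turn densely embedded in $X^*$ and $Y^*$.
All pairings are written $\lr{\cdot}{\cdot}$, and $\|\cdot\|$ is the norm of $X$.
The operator $J$ is skew-symmetric on $H$ and restricts to isomorphisms $X\to Y$ and $Y\to X$.
It acts from $X^*$ to $Y^*$ by $\lr{Jf}{y}=-\lr{f}{Jy}$.

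The group $T(s)$ is unitary on $X$, with generator $T'(0)$.
Its extension to $X^*$ by duality preserves $Y$ and commutes with $J$.
A bounded symmetric operator $B:X\to X^*$ extends $J^{-1}T'(0)$.
The energy $E\in C^2(X,\R)$ and the charge $Q(u)=\frac12\lr{Bu}{u}$ are invariant under $T$.
Solutions of \eqref{eq:ham} are continuous in $X$ and $C^1$ in $Y^*$.

\begin{Ass}[Cauchy problem]\label{ass:sol}
Every $u_0\in X$ is the initial value of a solution which conserves $E$ and $Q$, on an interval whose length depends only on a bound for $\|u_0\|$.
\end{Ass}

Solutions are continued by applying this repeatedly, so they exist as long as they stay bounded.

\begin{Ass}[Bound states]\label{ass:bs}
There is a $C^2$ curve $\om\mapsto\pom\in X$ on an open interval such that $S_\om'(\pom)=0$, $\pom\in D(T'(0))$ and $T'(0)\pom\neq0$.
\end{Ass}

\begin{Ass}[Spectrum]\label{ass:spec}
The kernel of $S_\om''(\pom)$ is spanned by $T'(0)\pom$. Its negative spectrum is one simple eigenvalue, and its positive spectrum is bounded away from zero.
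\end{Ass}

As in \cite{GSS}, the Hessian is viewed here as an operator on $X$ through the Riesz isomorphism.
These three assumptions are contained in those of \cite{Maeda}.

\begin{Def}
The bound state $T(\om t)\pom$ is stable if, for each $\ep>0$, all solutions with $u(0)$ close enough to $\pom$ exist for $t\ge0$ and satisfy $\sup_{t\geq 0}\inf_s\|u(t)-T(s)\pom\|<\ep$. It is unstable if it is not stable.
\end{Def}

From now on $\om$ is fixed.

\begin{Thm}\label{thm:s}
Under Assumptions \ref{ass:sol}--\ref{ass:spec}, suppose that $\eta_1$ takes positive values arbitrarily near $0$ on each side of $0$. Then $T(\om t)\pom$ is stable.
In particular, it is stable if $d$ is strictly convex near $\om$.
\end{Thm}

The next assumption is automatic if $E''$ is Lipschitz near $\pom$.

\begin{Ass}[Quadratic remainder]\label{ass:rem}
For small $|\la|$ and $\|w\|$,
\[
|\lr{E'(\pl+w)-E'(\pl)-E''(\pl)w}{\ppl}|\le C\|w\|^2 .
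\]
\end{Ass}

\begin{Thm}\label{thm:i}
Under Assumptions \ref{ass:sol}--\ref{ass:rem}, suppose that $d''(\om)=0$ and that, for some $K,\ep>0$,
\begin{equation}\label{eq:hyp}
K\la\eta_2(\la)\le\eta_1(\la)\le0
\end{equation}
on $(0,\ep)$ or on $(-\ep,0)$. Then $T(\om t)\pom$ is unstable.
\end{Thm}

\begin{Rem}
The sign condition of {\rm(I)} and \eqref{eq:comp} imply \eqref{eq:hyp} and $d''(\om)\le0$.
The nondegenerate case $d''(\om)<0$ is the instability theorem of \cite{GSS}, which is quoted for this purpose in \cite{Maeda} as well.
Condition \eqref{eq:hyp} also holds, with $K=1$, whenever $d$ is concave on one side of $\om$.
\end{Rem}

Since a function with a finite order of degeneracy is either strictly convex near $\om$ or concave on one side, we obtain the following.

\begin{Cor}\label{cor}
Under Assumptions \ref{ass:sol}--\ref{ass:spec}, let $n\ge3$, $d\in C^n$ and $d''(\om)=\dots=d^{(n-1)}(\om)=0\ne d^{(n)}(\om)$.
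If $n$ is even and $d^{(n)}(\om)>0$, the bound state is stable.
In all other cases it is unstable, provided Assumption \ref{ass:rem} holds.
\end{Cor}

\begin{Thm}\label{thm:ex}
There is a system on $X=Y=H=\R^6$ with $E\in C^2$ and $d(\om)=-\om-\om^3/3$ which satisfies all hypotheses of \cite[Theorem 3]{Maeda} at $\om=0$, and for which $\phi_0$ is stable.
\end{Thm}

\section{Preliminaries}\label{sec:p}

This section uses Assumptions \ref{ass:sol}--\ref{ass:spec}.
The positive constants $c$ and $C$ depend neither on the solution nor on the radius $\rho$ introduced below.
Differentiation in the frequency gives, at every point of the curve,
\begin{equation}\label{eq:d}
d'(\om)=-Q(\pom),\qquad d''(\om)=-\lr{B\pom}{\ppom},\qquad S_\om''(\pom)\ppom=B\pom .
\end{equation}
In particular $d\in C^3$. Note also that $B\pom=J^{-1}T'(0)\pom\ne0$. Set
\begin{gather*}
L=S_\om''(\pom),\qquad e(u)=S_\om(u)-d(\om),\qquad q(u)=Q(u)-Q(\pom),\\
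\Om(u,\xi)=\lr{J^{-1}u}{\xi}=-\lr{u}{J^{-1}\xi}.
\end{gather*}
The quantities $e$ and $q$ are conserved. The form $\Om$ is bounded, skew-symmetric and $T$-invariant on $X$.

Let $u=T(\theta)(\pl+w)$. Since $\pl$ is a critical point of $S_{\om+\la}$,
\begin{equation}\label{eq:id}
\begin{split}
e(u)-\la q(u)-\eta_1(\la)&=S_{\om+\la}(\pl+w)-S_{\om+\la}(\pl)\\
&=\tfrac12\lr{Lw}{w}+o(\|w\|^2)\qquad\text{as }(\la,w)\to0 .
\end{split}
\end{equation}

\begin{Lem}\label{lem:en}
There are $\xi_1,\xi_2\in X$ such that $\ell w=(\Om(w,\xi_1),\Om(w,\xi_2))$ maps $T'(0)\pom$ and $\ppom$ to a basis of $\R^2$, and
\begin{equation}\label{eq:en}
c\|w\|^2+\eta_1(\la)\le e(u)-\la q(u)+C|\ell w|^2
\end{equation}
whenever $u=T(\theta)(\pl+w)$ with $|\la|$ and $\|w\|$ small.
\end{Lem}

\begin{proof}
The form of $L$ is coercive on a closed subspace of codimension two.
Hence $\lr{Lw}{w}\ge c\|w\|^2-C|\ell w|^2$ for some bounded linear map $\ell:X\to\R^2$.
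An inequality of this form survives small perturbations of $\ell$.

The vectors $T'(0)\pom\neq0$ and $\ppom$ are independent, because $L$ annihilates the first and not the second.
So after a small perturbation, $\ell$ maps them to a basis.
After another one, the components of $\ell$ lie in the dense subspace $Y=J^{-1}X$ of $X^*$, and thus have the required form.
Now \eqref{eq:en} follows from \eqref{eq:id}.
\end{proof}

Next let $u(t)$ be a solution and $\xi\in X$. The function $\Om(T(-\theta)u(t),\xi)=\Om(u(t),T(\theta)\xi)$ of $(t,\theta)$ has the continuous partial derivatives
\[
\lr{E'(T(-\theta)u(t))}{\xi}\qquad\text{and}\qquad-\lr{BT(-\theta)u(t)}{\xi}.
\]
The first comes from \eqref{eq:ham} and the invariance of $E$.
The second is the definition of $B$ if $u(t)\in D(T'(0))$, and its integrated form extends to all of $X$ by density.
For $C^1$ functions $\theta(t)$ and $\la(t)$, put
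\[
v=T(-\theta)u,\qquad w=v-\pl,\qquad a=\dot\theta-\om-\la .
\]
The chain rule gives
\begin{equation}\label{eq:w}
\frac{d}{dt}\Om(w,\xi)=\lr{S_{\om+\la}'(v)}{\xi}-a\lr{Bv}{\xi}-\dot\la\,\Om(\ppl,\xi).
\end{equation}

\begin{Lem}\label{lem:mod}
Let $\rho>0$ be small, and let $u(0)=\phi_{\om+\la_0}+w_0$ with $|\la_0|,\|w_0\|<\rho$.
There are $t_*\in(0,\infty]$ and $\theta,\la\in C^1[0,t_*)$, with $\theta(0)=0$ and $\la(0)=\la_0$, such that on $[0,t_*)$ the solution exists and
\[
|\la|,\|w\|<\rho,\qquad \ell w=\ell w_0,\qquad |a|+|\dot\la|\le C\|w\| .
\]
If $t_*<\infty$, then $u,\theta,\la$ extend continuously to $t_*$, and $\max(|\la|,\|w\|)=\rho$ there.
\end{Lem}

\begin{proof}
Require the right side of \eqref{eq:w} to vanish for $\xi=\xi_1,\xi_2$.
This is a linear system for $(a,\dot\la)$.
When $|\la|,\|w\|<\rho$, its matrix is close to the invertible matrix $(\ell T'(0)\pom,\ \ell\ppom)$, and $S_{\om+\la}'(v)=O(\|w\|)$.
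Solving it expresses $(\dot\theta,\dot\la)$ as a continuous function of $(t,\theta,\la)$, with $|a|+|\dot\la|\le C\|w\|$.

By Peano's theorem this ODE has a maximal solution in the region $|\la|,\|w\|<\rho$, defined on some $[0,t_*)$.
By \eqref{eq:w}, $\ell w$ is constant.
If $t_*<\infty$, then $u,\theta,\la$ extend to $t_*$, since $u,\dot\theta,\dot\la$ are bounded.
By maximality the limit lies on the boundary of the region.
\end{proof}

\section{Proof of Theorems \ref{thm:s} and \ref{thm:i}}\label{sec:pt}

\begin{proof}[Proof of Theorem \ref{thm:s}]
Fix a small $\rho$ and apply Lemma \ref{lem:mod} with $\la_0=0$.
With $\delta=\|u(0)-\pom\|$, inequality \eqref{eq:en} gives
\[
c\|w\|^2+\eta_1(\la)\le C\delta\qquad\text{on }[0,t_*).
\]
Given $r>0$, choose $-r<\la_-<0<\la_+<r$ with $\eta_1(\la_\pm)>0$.
If $\delta\le r^2$ is small enough, $\la(t)$ cannot reach $\la_\pm$.
Hence $|\la|<r$, and then $\|w\|\le Cr$ because $\eta_1(\la)=O(\la^2)$.
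For small $r$ this forces $t_*=\infty$, and $\|u(t)-T(\theta(t))\pom\|\le Cr$ for all $t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:i}]
Replacing $T(s)$ by $T(-s)$ reverses the signs of $Q$, $\om$ and $\la$.
So we may assume \eqref{eq:hyp} on $(0,\ep)$, and then $\eta_2\le0$ there.
We shall use Glaeser's inequality \cite{Glaeser} in the form
\begin{equation}\label{eq:gl}
d''(\om+\la)^2\le C|\eta_2(\la)|\qquad\text{for small }\la\ge0 .
\end{equation}
To see it, let $M>0$ bound $|\eta_2''|$ near $0$ and put $h=\eta_2'(\la)/M$.
Since $\eta_2'(0)=0$, we have $|h|\le\la$, so $0\ge\eta_2(\la+h)\ge\eta_2(\la)+\eta_2'(\la)^2/(2M)$.

\smallskip\noindent\emph{The data.}
The nonzero functional $B\pom$ vanishes on $T'(0)\pom$ by skew-symmetry, and on $\ppom$ by \eqref{eq:d}.
These vectors span a complement of $\ker\ell$, so there is $\zeta\in\ker\ell$ with $\lr{B\pom}{\zeta}=1$.
Fix a small $\rho$, and for small $s>0$ apply Lemma \ref{lem:mod} with
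\[
\la_0=s,\qquad w_0=-s^{3/2}\zeta .
\]
As $\eta_2(s)=O(s^2)$ and $\eta_1(s)=O(s^3)$, expanding $Q$ and using \eqref{eq:id} we get
\[
q=-s^{3/2}+O(s^2)<0,\qquad e=sq+O(s^3)<0 .
\]

\noindent\emph{The energy.}
We have $\ell w=0$ and $e<0$, so \eqref{eq:en} excludes $\la=0$. Thus $\la>0$ on $[0,t_*)$, and
\[
D:=Q(\pl)-Q(u)=|q|+|\eta_2(\la)| .
\]
By \eqref{eq:en}, \eqref{eq:hyp} and \eqref{eq:gl},
\begin{equation}\label{eq:D}
\|w\|^2\le C\rho D,\qquad d''(\om+\la)^2\le CD .
\end{equation}

\noindent\emph{The Lyapunov function.}
Let $A(t)=\Om(w,\ppl)$. The last term of \eqref{eq:w} vanishes for $\xi=\ppl$, so
\[
\dot A=\lr{S_{\om+\la}'(v)}{\ppl}-a\lr{Bv}{\ppl}+\dot\la\,\Om(w,\pd_\om^2\pl).
\]
By Assumption \ref{ass:rem} and \eqref{eq:d}, the first term is $\lr{B\pl}{w}+O(\|w\|^2)$, and $\lr{B\pl}{w}=-D-Q(w)$.
Since $|a|+|\dot\la|\le C\|w\|$, the other two terms add up to $a\,d''(\om+\la)+O(\|w\|^2)$.
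Hence \eqref{eq:D} gives, for $\rho$ small,
\[
\dot A=-D+O(\rho^{1/2}D)\le-|q|/2 .
\]
As $A$ is bounded, $t_*<\infty$.

\smallskip\noindent\emph{The exit.}
Take $s$ so small that $|q|\le\rho^2$.
Then $D\le C\rho^2$ and $\|w\|\le C\rho^{3/2}<\rho$, so $\la(t_*)=\rho$. At that time
\[
\|S_\om'(u)\|_{X^*}=\|\rho Bv+S_{\om+\rho}'(v)\|_{X^*}\ge\rho\|Bv\|_{X^*}-C\rho^{3/2}\ge c\rho .
\]
The function $\|S_\om'(\cdot)\|_{X^*}$ is continuous and $T$-invariant, and it vanishes at $\pom$.
So the distance from $u(t_*)$ to the orbit of $\pom$ has a positive lower bound independent of $s$, while $u(0)\to\pom$ as $s\to0$.
\end{proof}

\begin{Rem}
As noted in \cite{Maeda}, {\rm(S)} does not need $J$ to be invertible. This too follows from \eqref{eq:en}.
In Lemma \ref{lem:en}, take the components of $\ell$ to be $(\cdot,\xi_j)_X$ with $\xi_j\in D(T'(0))$.
By the implicit function theorem, each $u$ at a small distance $r$ from the orbit equals $T(\theta)(\pl+w)$ with $\ell w=0$ and $cr\le|\la|+\|w\|\le Cr$.
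For strictly convex $d$, \eqref{eq:en} bounds $|e(u)|+|q(u)|$ below by a positive number depending only on $r$.
Solutions starting close enough to $\pom$ therefore never reach the distance $r$.
\end{Rem}

\section{Examples}\label{sec:e}

\subsection{Klein--Gordon and Schr\"odinger equations}

We check Assumption \ref{ass:rem} for the equations of \cite[Section 5]{Maeda}, where the other assumptions are discussed.
As in \cite{MTX}, the positivity of the profile makes up for the low regularity of the nonlinearity.
For $f(u)=|u|^{p-1}u$, $p>1$, $\varphi>0$ and $w\in\C$,
\[
|f(\varphi+w)-f(\varphi)-f'(\varphi)w|\le C\varphi^{p-2}|w|^2+C|w|^p,
\]
and the last term can be omitted if $p\le2$.
Indeed, by homogeneity we may take $\varphi=1$, and the left side is $O(|w|^2)$ for $|w|\le\frac12$ and $O(|w|^p)$ otherwise.
By Sobolev's inequality, Assumption \ref{ass:rem} thus holds for any sum of $H^1$-subcritical powers, provided that, locally uniformly in $\om$, the profile satisfies
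\begin{equation}\label{eq:prof}
0<\varphi_\om\le Ce^{-c|x|},\qquad|\pd_\om\varphi_\om|\le C(1+|x|)\varphi_\om .
\end{equation}

For $u_{tt}-\Delta u+u=|u|^{p-1}u$ on $\R^n$, the ground state is
\[
\varphi_\om(x)=(1-\om^2)^{1/(p-1)}\varphi_0\bigl(\sqrt{1-\om^2}\,x\bigr).
\]
It decays exponentially, and $|\nabla\varphi_0|\le C\varphi_0$ by the gradient estimate and Harnack's inequality. This gives \eqref{eq:prof}.
For $1<p<1+4/n$, the function $d''$ has simple zeros at $\om^2=(p-1)/(4-(n-1)(p-1))$, and Corollary \ref{cor} gives instability there.
This recovers the orbital instability known from \cite{OT} for $n\geq2$ and from \cite{CP,Wu} for $n=1$.

For the double power Schr\"odinger equation on $\R$ at a nonzero frequency, $\varphi_\om$ is comparable to $e^{-\sqrt{|\om|}|x|}$.
Variation of constants in the linear ODE for $\pd_\om\varphi_\om$ then gives \eqref{eq:prof}.

\subsection{A stable bound state with a $C^2$ energy}

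We prove Theorem \ref{thm:ex}. For $u=(\alpha,x,y,z)\in\C\times\R\times\R\times\C$, let
\[
Ju=(-i\alpha,y,-x,-iz),\qquad T(s)u=(e^{-is}\alpha,x,y,z).
\]
Then $Q=|\alpha|^2/2$. Put $q=Q-1$ and
\[
E=E_0+R(q,x,y,z),\qquad E_0=qx-\frac{x^3}3+F,\qquad F=\frac{y^2+|z|^2}2,
\]
where $R\in C^2(\R^5)$ vanishes on $\{F=0\}$ together with its first and second derivatives.

Assumption \ref{ass:sol} holds because the vector field is $C^1$.
The smooth curve $\pom=(\sqrt{2+2\om^2},\om,0,0)$ consists of bound states, and $d(\om)=-\om-\om^3/3$.
The Hessian is block diagonal: it is zero in $\operatorname{Im}\alpha$, has negative determinant in $(\operatorname{Re}\alpha,x)$, and is the identity in $(y,z)$.
So Assumption \ref{ass:spec} holds. Moreover
\[
\lr{T'(0)\pom}{\ppom}=\lr{\pom}{J^{-1}\pd_\om^2\pom}=0,
\]
and at $\om=0$ we have $\eta_1=\la\eta_2/3=-\la^3/3$.
The domain conditions of \cite{Maeda} are void in finite dimensions, so all hypotheses of its Theorem 3 are met.

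The variables $(x,y,z)$ obey Hamilton's equations with the constant parameter $q$.
Stability of $\phi_0$ means Lyapunov stability of the origin in the space $\R^5$ of $(q,x,y,z)$.
We shall surround the origin by shrinking traps, in the spirit of the classical counterexamples to the converse of the Lagrange--Dirichlet theorem \cite{Laloy}.
Each trap moves the kinetic energy of $x$ into the oscillator $z$, reflects the slowed particle, and returns the energy.
Fix a smooth cutoff $\kappa=\kappa(F)$, compactly supported in $F>0$ and equal to $1$ for $\frac14\le F\le1$.

\begin{Lem}\label{lem:mirror}
There are functions $G(x,y,z)\in C_c^\infty(\{x>0,\ F>0\})$ of arbitrarily small $C^2$ norm with the following property.
The orbit of $F+G$ from $(0,1,0)$ first returns to $x=0$ at $(0,-1,0)$, and $\frac14<F<1$ along this arc.
The Poincar\'e map along the arc, on its energy level and in the coordinate $z$, has derivative equal to the identity at $z=0$.
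\end{Lem}

\begin{proof}
Fix a small $m>0$ and a smooth $\chi(y)$ equal to $0$ for $y\le0$ and to $1$ for $y\ge m/2$.

\emph{Braking.}
Let $r(t)=r_0(t/N)$, where $r_0$ is smooth and nondecreasing, equal to $0$ for $t\le1$ and to $\sqrt{1-m^2}$ for $t\ge2$. Consider the curve
\[
y=\sqrt{1-r(t)^2},\qquad x=\int_0^ty\,dt,\qquad z=r(t)e^{-it},
\]
and let $t(x)$ be the inverse of $x(t)$. Put
\[
G_1=\kappa\chi(y)\,r'(t(x))\operatorname{Im}(e^{it(x)}z).
\]
On the curve, $\pd_yG_1=0$, $\pd_xG_1=rr'/y$ and $\nabla_zG_1=ir'e^{-it}$. Hence the curve is an orbit of $F+G_1$.
Since $y\ge m$ on it, $\|G_1\|_{C^2}\le C_m/N$.

\emph{Turning.}
Let $G_2=m^2\kappa\beta(x)$, where $\beta$ is a fixed bump function which rises from $0$ to $1$ with positive slope, translated to lie to the right of the support of $G_1$.
Then $\|G_2\|_{C^2}\le Cm^2$.
The orbit arrives with $y=m$, keeps $|z|$ constant, and reaches a point $(x_*,0,z_*)$ with $\beta(x_*)=\frac12$.
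The antisymplectic involution $\sigma(x,y,z)=(x,-y,z_*\bar z/\bar z_*)$ fixes this point and preserves
\[
F+G_1+G_2+G_1\circ\sigma .
\]
The last term vanishes for $y\ge0$, so it does not affect the outgoing arc.
By reversibility the orbit continues along the $\sigma$-image of that arc to $(0,-1,0)$.

\emph{Refocusing.}
This step is a perturbation of the type used by Franks \cite{Franks}.
The Poincar\'e map preserves area, so its derivative $P$ at $0$ lies in $SL_2(\R)$.
This group is connected. Hence there is a smooth family $\Sigma(s)$ of symmetric operators on $\R^2=\C$, compactly supported in $(-1,0)$, such that the flow of $Z'=-i\Sigma(s)Z$ from $-1$ to $0$ is $P^{-1}$.
For a large multiple $N'$ of $2\pi$, add
\[
G_3=\frac{\kappa\chi(y)}{2N'}\lr{\Sigma(x/N')e^{ix}z}{e^{ix}z},\qquad\|G_3\|_{C^2}=O(1/N').
\]
This leaves the incoming orbit $(t,1,0)$ unchanged.
Along it, the linearized equation for $Z=e^{ix}z$ is $\dot Z=-i\Sigma(t/N')Z/N'$.
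So the stretch $-N'\le x\le0$ contributes $P^{-1}$ on the way in and the identity on the way out.
Translating $x$ by $N'$ completes the proof.
\end{proof}

We shall use Moser's twist theorem \cite{Moser} in the following form.
\emph{For $c_1\ne0$ there are $k\in\mathbb N$ and $\delta>0$ with this property.
Let a smooth map on the annulus $(\R/2\pi\mathbb Z)\times[-1,1]$ be $\delta$-close in $C^k$ to $(\vartheta,s)\mapsto(\vartheta+c_1s,s)$, and let every simple closed curve around the annulus meet its image.
Then the map has an invariant curve $s=g(\vartheta)$ with $|g|<1$.}

Let $\mathcal B_\ep$ be the open ball of radius $\ep$ about $0$ in $\R^5$.

\begin{Lem}\label{lem:trap}
For each $\ep>0$ there is $R\in C_c^\infty(\mathcal B_\ep\cap\{F>0\})$ with $\|R\|_{C^2}<\ep$ such that all forward orbits of $E_0+R$ starting close enough to $0$ remain in $\mathcal B_\ep$.
\end{Lem}

\begin{proof}
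\emph{Definition of $R$.}
Take $G$ from Lemma \ref{lem:mirror}, with the arc and the support of $G$ lying in $x<l$.
For small $b>0$, put $\mu=(2b^3/3)^{1/2}$ and
\[
(q,x,y,z)=(\mu\tilde q,\ b+\mu\tilde x,\ \mu\tilde y,\ \mu\tilde z).
\]
At $q=0$ we have $E_0=\mu^2(F(\tilde y,\tilde z)-\frac12+V(\tilde x))$, where $V=(b^3-(b+\mu\tilde x)^3)/(3\mu^2)$ tends to $0$ in $C^2_{\rm loc}$ as $b\to0$.
Choose a cutoff $\gamma(\tilde q,\tilde x)$, compactly supported in $\tilde x>-1$ and equal to $1$ on $\{0\}\times[0,l]$, whose $C^2$ norm is bounded by an absolute constant. Define
\[
R=\mu^2\gamma\,(G-\kappa V),
\]
with all functions evaluated at the new variables.
The scaling preserves second derivatives and Hamilton's equations.
So $R$ has the required norm and support if first $\|G\|_{C^2}$ and then $b$ are small.
It vanishes for $x\le x_1:=b-\mu$, and $x_1>0$.

\emph{The region $x\ge x_1$.}
Consider the level $E=q=0$.
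In $-1\le\tilde x\le0$, orbits with small $z$ pass through while $z$ rotates.
In $0\le\tilde x\le l$, near the arc, they follow $F+G$.
Thus, for small $h$ and $q$, the level $E=h$ carries an area-preserving Poincar\'e map $M_{h,q}$ from $\{x=x_1,\ y>0\}$ to $\{x=x_1,\ y<0\}$.
It is defined on a fixed disc about $z=0$ and is smooth in $(h,q,z)$, and its arcs lie in $\mathcal B_\ep$ if $b$ is small.
Moreover $M_{0,0}(z)=e^{-i\vartheta_0}z+O(|z|^2)$ for some $\vartheta_0$.

\emph{The region $x\le x_1$.}
Write $z=\sqrt{2I}e^{-i\vartheta}$. Here $I$ is conserved and $\dot\vartheta=1$.
For $h=q=0$ and small $I>0$, an orbit entering at $x=x_1$ comes back after the time
\[
\tau(I)=\sqrt2\int_{(3I)^{1/3}}^{x_1}\Bigl(\frac{x^3}3-I\Bigr)^{-1/2}dx=c_0I^{-1/6}-\tau_1(I).
\]
Here $c_0>0$, and $\tau_1$, the same integral over $(x_1,\infty)$, is smooth near $I=0$.

\emph{An invariant curve.}
Put $I=I_0+I_0^{7/6}s$ with $|s|\le2$, and let $I_0\to0$ through values with $\tau(I_0)+\vartheta_0\in2\pi\mathbb Z$.
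In the coordinates $(\vartheta,s)$, and in every $C^k$ norm,
\[
M_{0,0}(\vartheta,s)=(\vartheta+\vartheta_0,s)+O(I_0^{1/3}),\qquad\tau(I)-\tau(I_0)\to-c_0s/6 .
\]
So the full return map on $|s|\le1$ tends to $(\vartheta-c_0s/6,s)$.
Fix $I_0$ such that its $C^k$ distance from this map is less than the $\delta$ of Moser's theorem.
The same then holds for all small $h$ and $q$.

The return map is $M_{h,q}$ followed by a rotation whose angle depends on $I$.
Extending that angle smoothly to all $I$, we extend the return map to an area-preserving embedding of a disc.
A curve around the annulus must therefore meet its image, since the two enclose equal areas.
Moser's theorem gives an invariant curve, and the extended map preserves its interior $\mathcal D$.

\emph{Trapping.}
Suppose an orbit crosses $x=x_1$ to the right with $z\in\mathcal D$.
If $M_{h,q}(z)$ has $s\ge-1$, the next such crossing is given by the extended map.
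Otherwise the next crossing, if there is one, has $s<-1$ by conservation of $I$.
In both cases it lies in $\mathcal D$.

An orbit starting close to $0$ has small $h$, $q$ and $I$, so all its crossings to the right lie in $\mathcal D$.
Its parts in $x\ge x_1$ therefore stay in $\mathcal B_\ep$.
On the other parts, the relation $E_0=h$ keeps $x>-x_1$ and $F\le x_1^3$, so they too stay in $\mathcal B_\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Start with $\ep_1=1$. Given $\ep_n$, take $R_n$ from Lemma \ref{lem:trap}.
The forward orbits of $E_0+R_n$ from a small open ball about $0$ fill an open forward invariant set $U_n\subset\mathcal B_{\ep_n}$.
Choose $\ep_{n+1}<\ep_n/2$ such that $\mathcal B_{2\ep_{n+1}}$ lies in $U_n$ and misses the support of $R_n$.

The series $R=\sum R_n$ converges in $C^2$, and $R$, $R'$, $R''$ vanish on $\{F=0\}$.
Near $\pd U_n$ we have $R=R_n$, so no forward orbit of $E_0+R$ can leave $U_n$.
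The neighborhoods $U_n$ shrink to the origin, which is therefore stable.
\end{proof}

\end{document}
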